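\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\fy}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of scattering for the Gross-Pitaevskii equation\\ in four and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gustafson, Nakanishi and Tsai that, for $d\ge4$, small perturbations of the constant solution of the Gross-Pitaevskii equation scatter, with wave operators that are local homeomorphisms. The nonlinear terms are estimated by the H\"older and Sobolev inequalities, and a frequency truncation then supplies all fractional derivatives. The proof covers every low frequency weight in the original theorem, and extends the range up to the critical space $\dot H^{d/2-1}$.
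\end{abstract}

\section{Introduction}

The Gross-Pitaevskii equation for $\psi:\R\times\R^d\to\C$,
\begin{equation}\label{GP}
 i\p_t\psi=-\Delta\psi+(|\psi|^2-1)\psi,
\end{equation}
describes a superfluid or a condensate whose density $|\psi|^2$ tends to $1$ at spatial infinity. It is globally well posed in the energy space for $d=2,3$ \cite{Ge} and for $d=4$ \cite{KOPV}. Our subject is the long-time behavior of solutions near the equilibrium $\psi=1$. The perturbation $u=\psi-1$ obeys
\begin{equation}\label{eq u}
 \p_tu=G:=i\Delta u-i\rho\,(1+u),\qquad \rho:=2u_1+|u|^2 .
\end{equation}
Here and below, the subscripts $1$ and $2$ on a function denote its real and imaginary parts. Following \cite{GNT1}, put
\begin{equation}
 U:=\sqrt{\frac{-\Delta}{2-\Delta}},\qquad H:=\sqrt{-\Delta(2-\Delta)},\qquad u=Vv:=Uv_1+iv_2 .
\end{equation}
The linearization of \eqref{eq u} is then $\p_tv=-iHv$. We fix
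\begin{equation}
 d\ge4,\qquad s:=\frac d2-1,\qquad \frac1p:=\frac12-\frac1d,\qquad
 \kappa:=s-1+\frac1p=\frac{d-3}2-\frac1d ,
\end{equation}
so that $0<\kappa<s$. We realize $\dot H^s$ as a subspace of $L^d$. For $\si\le s$ let
\begin{equation}
 E:=U^{-\si}H^s=\dot H^\si\cap\dot H^s,\qquad \|f\|_E:=\|U^\si f\|_{H^s}.
\end{equation}

\begin{theorem}[Stability and scattering]\label{main}
Let $d\ge4$ and $-\kappa\le\si\le s$. There is $\varepsilon>0$ such that, whenever $\|\fy\|_E<\varepsilon$, equation \eqref{eq u} has a global solution $u=Vv$ with
\[
 v\in C(\R;E),\qquad v(0)=\fy,\qquad \sup_{t\in\R}\|v(t)\|_E\lec\|\fy\|_E .
\]
On each compact interval $I\ni0$ it is unique in the Strichartz class $X(I)$ of \eqref{def X}. There are $v_\pm\in E$ with
\begin{equation}\label{scat}
 \|v(t)-e^{-itH}v_\pm\|_E\to0\qquad(t\to\pm\infty).
\end{equation}
Each map $\fy\mapsto v_\pm$ is bi-Lipschitz from the ball $\{\|\fy\|_E<\varepsilon\}$ onto an open neighborhood of $0$ in $E$. In particular the wave operators $v_\pm\mapsto\fy$ are local homeomorphisms at $0$.
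\end{theorem}

For $|\si|\le\kappa$ this is the main theorem of Gustafson, Nakanishi and Tsai \cite[Theorem 1.1]{GNT1}. The values $\kappa<\si\le s$ need no additional argument in our proof. When $d=4$, the endpoint $\si=1$ is the energy space. Small energy scattering in that case is mentioned in \cite[Section 1]{GNT3}, with a reference to \cite{GNT1}.

Later work has mostly concerned $d=2,3$, where one prescribes the final state or assumes spatial decay or angular regularity \cite{GNT2,GNT3,GHN}. Audiard and Haspot \cite{AH} treat smoother data in hydrodynamic variables. Those variables are singular at zeros of $\psi$, which smallness in $E$ does not exclude. We know of no proof of the full theorem other than the original one. Its nonlinear part rests on a trilinear paraproduct estimate in Besov spaces with two regularity indices, from which five product laws are derived.

We do without these product laws. We start from the normal form $z=v+H^{-1}|u|^2$, which the same authors introduced for $d=2,3$ in \cite[Section 1.1]{GNT2}. Our observation is that every resulting multilinear term has a Lebesgue space bound in which \emph{any one chosen argument carries no derivative}, while the others are measured in $\dot H^s$. A product of low frequencies has no high frequencies, so such a bound passes at once to every positive order of regularity (Lemma \ref{lift}). Negative $\si$ costs one more use of H\"older's inequality. We then solve for $v$ directly, without inverting the normal form. The wave operators come from inverting a small Lipschitz perturbation of the identity, so no problem is posed at $t=\pm\infty$.

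The linear decay estimate, with its gain at low frequency, is due to \cite{GNT1}. In place of the decomposition into parallelepipeds used there, we prove it by the usual reduction to a radial integral, as in \cite{GPW}. The truncation in Lemma \ref{lift} is a classical device in approximation theory and nonlinear interpolation; see \cite{BL,Pe,ABITZ}. Everything we need about \eqref{GP} and $e^{-itH}$ is proved below. We quote only textbook harmonic analysis and the abstract endpoint Strichartz estimate \cite{KT}, which the original proof also needs.

Section 2 contains the linear estimates, Section 3 the normal form, and Section 4 the proof of Theorem \ref{main}.

\section{Linearized evolution}

Write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and $q'$ for the conjugate exponent. Fix a real radial $\chi\in C_0^\infty(\R^d)$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. With $D=-i\na$ and $\la\in2^\Z$, let $P_\la:=\chi(D/\la)$ and $Q_\la:=1-P_\la$. These operators are bounded on $L^q$ and on $\dot H^s$, uniformly in $\la$. We measure regularity by the size of the high frequency tails:
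\begin{equation}
 \|f\|_{0,q}:=\|f\|_q,\qquad
 \|f\|_{a,q}:=\Big(\sum_{\la\in2^\Z}\la^{2a}\|Q_\la f\|_q^2\Big)^{1/2}\quad(a>0).
\end{equation}
For $a>0$ this is a Besov norm. All we need to know is that $\|f\|_{a,2}\sim\|f\|_{\dot H^a}$, which holds because $\sum_\la\la^{2a}|1-\chi(\xi/\la)|^2\sim|\xi|^{2a}$. Define $E_q$ by the norm
\[
 \|f\|_{E_q}:=\|f\|_{\max(\si,0),q}+\|f\|_{s,q}.
\]
Thus $E=E_2$ if $\si\ge0$, and $E=E_2\cap\dot H^\si$ if $\si<0$. The spaces for solutions and forcing terms are
\begin{equation}\label{def X}
 X(I):=C_b(I;E)\cap L^2(I;E_p),\qquad
 Z:=\begin{cases}E_{p'}&(\si\ge0),\\ E_{p'}\cap L^{d'}&(\si<0).\end{cases}
\end{equation}
The space $X(I)$ is complete by Fatou's lemma. We write $X=X(\R)$ and
\[
 \Gamma f(t):=\int_0^te^{-i(t-t')H}f(t')\,dt' .
\]

\begin{theorem}\label{linear}
For $-\kappa\le\si\le s$ we have
\begin{equation}\label{Str}
 \|e^{-itH}\fy\|_X\lec\|\fy\|_E,\qquad \|\Gamma f\|_X\lec\|f\|_{L^2Z}.
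\end{equation}
Moreover, as $t\to\pm\infty$, $e^{itH}\Gamma f(t)$ converges in $E$ and $\|e^{-itH}\fy\|_d\to0$.
\end{theorem}

We first estimate the kernel of $e^{-itH}$ on a dyadic annulus.

\subsection{Kernel estimate}

\begin{lemma}\label{kernel}
Let $\beta\in C_0^\infty(0,\infty)$ and $\theta:=\la/\sqrt{2+\la^2}$. Uniformly in $\la>0$ and $x\in\R^d$,
\begin{equation}
 \Big|\int_{\R^d}e^{ix\cdot\xi-it|\xi|\sqrt{2+|\xi|^2}}\beta(|\xi|/\la)\,d\xi\Big|\lec\theta^{d/2-1}|t|^{-d/2}.
\end{equation}
\end{lemma}

\begin{proof}
With $y=\la x$ and $\tau=\la^2t/\theta$, the integral equals $\la^dJ$, where
\[
 J=\int_{\R^d}e^{iy\cdot\eta-i\tau\gamma(|\eta|)}\beta(|\eta|)\,d\eta,\qquad \gamma(r)=r\sqrt{1-\theta^2+\theta^2r^2}.
\]
So we must show $|J|\lec\theta^{-1}|\tau|^{-d/2}$. On compact subintervals of $(0,\infty)$, each derivative of $\gamma$ is bounded uniformly in $\theta\in(0,1)$, and
\[
 \gamma'=\frac{1-\theta^2+2\theta^2r^2}{(1-\theta^2+\theta^2r^2)^{1/2}}\sim1,\qquad
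 \gamma''=\theta^2r\,\frac{3(1-\theta^2)+2\theta^2r^2}{(1-\theta^2+\theta^2r^2)^{3/2}}\sim\theta^2 .
\]
If $|y|\le c|\tau|$ with $c$ small, the gradient of the phase has size $|\tau|$. Integration by parts gives $|J|\lec\min(1,|\tau|^{-d})\le|\tau|^{-d/2}$.

If $|y|>c|\tau|$, we use polar coordinates and the formula \cite[Section 1.2]{So}
\[
 \int_{S^{d-1}}e^{iy\cdot\omega}d\omega=\sum_\pm e^{\pm i|y|}a_\pm(|y|),\qquad
 |a_\pm(R)|+R|a_\pm'(R)|\lec R^{-(d-1)/2}.
\]
It gives $J=\sum_\pm\int e^{\pm ir|y|-i\tau\gamma(r)}b_\pm(r)\,dr$ with $b_\pm(r)=\beta(r)r^{d-1}a_\pm(r|y|)$. By van der Corput's lemma \cite[Chapter VIII, Section 1.2]{St},
\[
 |J|\lec(\theta^2|\tau|)^{-1/2}\sum_\pm\|b_\pm'\|_{L^1}\lec\theta^{-1}|\tau|^{-1/2}|y|^{-(d-1)/2}\lec\theta^{-1}|\tau|^{-d/2}.\qedhere
\]
\end{proof}

\subsection{Strichartz estimates}

We use the following theorem of Keel and Tao \cite[Theorem 1.2]{KT}. If $T(t)$ is uniformly bounded on $L^2(\R^d)$, $d\ge3$, and $\|T(t)T(t')^*\|_{L^1\to L^\infty}\lec K|t-t'|^{-d/2}$, then
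\begin{gather*}
 \|T(t)\fy\|_{L^2L^p}\lec K^{1/d}\|\fy\|_2,\qquad
 \Big\|\int T(t')^*f(t')\,dt'\Big\|_2\lec K^{1/d}\|f\|_{L^2L^{p'}},\\
 \Big\|\int_{t'<t}T(t)T(t')^*f(t')\,dt'\Big\|_{L^2L^p}\lec K^{2/d}\|f\|_{L^2L^{p'}}.
\end{gather*}
It is stated there for $K=1$. Applying it to $T(\pm K^{2/d}t)$ gives general $K$, and also the same bound for the integral over $t'>t$.

\begin{proof}[Proof of Theorem \ref{linear}]
Take $T(t)=e^{-itH}\beta(|D|/\la)$, with $\beta$ real and equal to $1$ on $[1/2,2]$. By Lemma \ref{kernel} we may take $K=\theta^{d/2-1}$, so $K^{1/d}=\theta^{1/p}\le\min(1,\la^{1/p})$. Hence the dyadic pieces $f_\la:=(P_\la-P_{\la/2})f$ satisfy
\begin{equation}\label{dyadic}
 \|e^{-itH}\fy_\la\|_{L^2L^p}\lec\|\fy_\la\|_2,\qquad
 \|\Gamma f_\la\|_{L^\infty L^2\cap L^2L^p}\lec\min(1,\la^{1/p})\|f_\la\|_{L^2L^{p'}}.
\end{equation}
We understand $\Gamma f$ as $\sum_\la\Gamma f_\la$. The Littlewood-Paley inequalities $\|f\|_p^2\lec\sum\|f_\la\|_p^2$ and $\sum\|f_\la\|_q^2\lec\|f\|_q^2$ ($1<q\le2$) yield
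\[
 \|e^{-itH}\fy\|_{L^2L^p}\lec\|\fy\|_2,\qquad \|\Gamma f\|_{L^\infty L^2\cap L^2L^p}\lec\|f\|_{L^2L^{p'}}.
\]
Applying these to $Q_\la\fy$ and $Q_\la f$ and summing squares, we may replace $L^2_x,L^p_x,L^{p'}_x$ by $E_2,E_p,E_{p'}$. This gives the bounds \eqref{Str} for $\si\ge0$.

For $\si<0$, Bernstein's inequality gives $\la^{1/p}\|f_\la\|_{p'}\lec\la^{\kappa}\|f_\la\|_{d'}$. So \eqref{dyadic} also implies
\begin{equation}
 \|\Gamma f\|_{L^\infty\dot H^{-\kappa}}\lec\|f\|_{L^2L^{d'}}.
\end{equation}
This suffices, because $\dot H^{-\kappa}\cap L^2\subset\dot H^\si$ for $-\kappa\le\si<0$.

Restricting $f$ to $[t,t']$, we get $\|e^{it'H}\Gamma f(t')-e^{itH}\Gamma f(t)\|_E\lec\|f\|_{L^2([t,t'];Z)}$. This proves continuity in time and convergence at $\pm\infty$. Finally, if $\hat\fy\in C_0^\infty(\R^d\setminus0)$, then $e^{-itH}\fy$ is bounded in $L^2$ and tends to $0$ in $L^\infty$ by Lemma \ref{kernel}, hence in $L^d$. The general case follows by density in $\dot H^s\subset L^d$.
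\end{proof}

\section{Normal form}

By Mikhlin's theorem, $U$, $V$, $H^{-1}\na$ and $H^{-1}|D|$ are bounded on $L^q$ for $1<q<\infty$. We use this without further comment. Since the symbol of $U$ is at most $\min(1,|\xi|)$ and $s\ge1$, Sobolev's inequality gives
\begin{gather}
 \|u\|_d+\|u_1\|_{d/2}+\|\na u\|_{d/2}\lec\|v\|_{\dot H^s}\qquad(u=Vv),\label{Sob}\\
 \|H^{-1}f\|_q\lec\|f\|_r\qquad(2\le q\le d,\quad 1/r=1/q+1/d).\label{Hinv}
\end{gather}
As in \cite{GNT2}, let
\begin{equation}\label{def BN}
\begin{split}
 z&:=v+B(v),\qquad B(v):=H^{-1}|u|^2,\\
 N(v)&:=-2iu_1^2-4H^{-1}\na\cdot(u_1\na u_2)-i|u|^2u_1+U(|u|^2u_2).
\end{split}
\end{equation}
By \eqref{Sob} and \eqref{Hinv}, $B:\dot H^s\to L^d$ and $N:\dot H^s\to L^{d/3}$ are continuous. The computation below is from \cite{GNT2}. We also check that it can be reversed at our regularity.

\begin{lemma}\label{NF}
If $v\in C(I;\dot H^s)$ is small enough in $L^\infty(I;\dot H^s)$, then $u=Vv$ solves \eqref{eq u} in the sense of distributions if and only if
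\begin{equation}\label{eq z}
 \p_tz=-iHz+N(v).
\end{equation}
\end{lemma}

\begin{proof}
Write $\ip gh:=g_1h_1+g_2h_2$ and $A_gh:=h+(2-\Delta)^{-1}\ip gh$. Then $A_{2u}$ is the derivative of the map $u\mapsto w:=Vz=u+(2-\Delta)^{-1}|u|^2$. We claim that, at each time,
\begin{equation}\label{alg}
 A_{2u}G=V(-iHz+N(v)).
\end{equation}
We have $G_1=-\Delta u_2+\rho u_2$ and $G_2=\Delta u_1-\rho(1+u_1)$, and both sides of \eqref{alg} have imaginary part $G_2$. For the real parts, suppose first that $\hat v\in C_0^\infty(\R^d\setminus0)$, and add the identities
\begin{align*}
 2G_1+2\ip uG&=-2\Delta u_2+2u_2\Delta u_1-2u_1\Delta u_2,\\
 -\Delta G_1&=\Delta^2u_2-2\Delta(u_1u_2)-\Delta(|u|^2u_2).
\end{align*}
The right sides sum to $H^2u_2-4\na\cdot(u_1\na u_2)-\Delta(|u|^2u_2)$. Applying $(2-\Delta)^{-1}=UH^{-1}$ gives \eqref{alg}.

For general $v$ we work in $W:=W^{-1,d/2}$, the dual of $W^{1,r}$ with $r=(d/2)'$. By \eqref{Sob} and $L^{d/2}+L^{d/3}\subset W$, the map $v\mapsto G$ is continuous from $\dot H^s$ to $W$. For a test function $\zeta$, the H\"older and Sobolev inequalities give
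\[
 \|g\zeta\|_{W^{1,r}}\lec\|g\|_d\|\zeta\|_{W^{1,(d/3)'}}+\|\na g\|_{d/2}\|\zeta\|_{(d/4)'}\lec\|g\|_{\dot H^s}\|\zeta\|_{W^{3,r}}.
\]
By duality, $\|A_g-1\|_{W\to W}\lec\|g\|_{\dot H^s}$. Hence \eqref{alg} extends to all $v\in\dot H^s$ by density, and $A_g$ is invertible on $W$ for small $g$.

Since $V$ is injective, it remains to show that $\p_tu=G$ is equivalent to $\p_tw=A_{2u}G$. Both right sides lie in $C(I;W)$, so each equation says that the difference quotients in time converge in $W$ to the right side. As $w-u\in L^{d/2}$, the increments of $u$ lie in $W$ if and only if those of $w$ do, and
\[
 w(t')-w(t)=A_{u(t')+u(t)}\big(u(t')-u(t)\big).
\]
As $t'\to t$, the operator on the right and its inverse converge in norm to $A_{2u(t)}$ and $A_{2u(t)}^{-1}$. Dividing by $t'-t$ proves the equivalence.
\end{proof}

\section{Proof of the main theorem}

The following lemma is our only tool for estimating fractional derivatives of products.

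\begin{lemma}\label{lift}
Let $k\le3$, and let $T$ be a real $k$-linear operator on $\dot H^s$ built from products, complex conjugation and Fourier multipliers. Let $\|\cdot\|_*$ be the norm of $L^d$ or of $\dot H^s$. Suppose that for every $j$,
\begin{equation}\label{hyp}
 \|T(f^1,\dots,f^k)\|_r\lec\|f^j\|_q\prod_{l\ne j}\|f^l\|_* .
\end{equation}
Then
\begin{equation}
 \|T(f^1,\dots,f^k)\|_{E_r}\lec\sum_j\|f^j\|_{E_q}\prod_{l\ne j}\|f^l\|_* .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=\la/8$. The function $T(P_\mu f^1,\dots,P_\mu f^k)$ has Fourier support in $|\xi|\le3\la/4$, so $Q_\la$ annihilates it. Telescoping gives
\[
 Q_\la T(f^1,\dots,f^k)=Q_\la\sum_jT(P_\mu f^1,\dots,P_\mu f^{j-1},Q_\mu f^j,f^{j+1},\dots,f^k).
\]
By \eqref{hyp}, the $L^r$ norm of this is $\lec\sum_j\|Q_{\la/8}f^j\|_q\prod_{l\ne j}\|f^l\|_*$. Multiplying by $\la^a$ and taking the $\ell^2$ norm in $\la$ gives the required bound on $\|\cdot\|_{a,r}$ for each $a>0$. The case $a=0$ is \eqref{hyp}.
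\end{proof}

We now check \eqref{hyp} for the terms in \eqref{def BN}. With $\tilde f:=Vf$, we have $B(v)=B(v,v)$ and $N(v)=N^2(v,v)+N^3(v,v,v)$, where
\begin{align*}
 B(f,g)&:=H^{-1}\ip{\tilde f}{\tilde g},\\
 N^2(f,g)&:=-2i\tilde f_1\tilde g_1-4H^{-1}\na\cdot(\tilde f_1\na\tilde g_2),\\
 N^3(f,g,h)&:=-i\ip{\tilde f}{\tilde g}\tilde h_1+U\big(\ip{\tilde f}{\tilde g}\tilde h_2\big).
\end{align*}
Since $1/p'=1/p+2/d$, H\"older's inequality with \eqref{Sob} and \eqref{Hinv} gives
\begin{equation}\label{Holder}
\begin{split}
 \|B(f,g)\|_q&\lec\|f\|_q\|g\|_d\qquad(2\le q\le d),\\
 \|N^2(f,g)\|_{p'}&\lec\|f\|_p\|g\|_{\dot H^s},\\
 \|N^3(f,g,h)\|_{p'}&\lec\|f\|_p\|g\|_{\dot H^s}\|h\|_{\dot H^s}.
\end{split}
\end{equation}
(The first bound has a three-dimensional analogue in \cite[Section 2.1]{GNT2}.) The arguments on the right may be permuted. This is evident except for the term containing $\na\tilde g_2$, where we move the derivative:
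\[
 H^{-1}\na\cdot(\tilde f_1\na\tilde g_2)=-U(\tilde f_1\tilde g_2)-H^{-1}\na\cdot(\tilde g_2\na\tilde f_1).
\]
The $L^{p'}$ norm of this is $\lec\|g\|_p(\|\tilde f_1\|_{d/2}+\|\na\tilde f_1\|_{d/2})\lec\|g\|_p\|f\|_{\dot H^s}$. Since $p\le d$, Lemma \ref{lift} yields
\begin{align}
 \|B(f,g)\|_{E_q}&\lec\|f\|_{E_q}\|g\|_d+\|f\|_d\|g\|_{E_q}&&(q=2,p),\label{est B}\\
 \|N^k(f^1,\dots,f^k)\|_{E_{p'}}&\lec\sum_j\|f^j\|_{E_p}\prod_{l\ne j}\|f^l\|_{\dot H^s}&&(k=2,3).\label{est N}
\end{align}

When $\si<0$, we must also bound $N^k$ in $L^{d'}$ and $B$ in $\dot H^\si$. In this case $E_p\subset L^p$ and $E\subset H^1\cap L^d$. Define $m$ by $2/m=1/2+(1-\si)/d$. Then $2<m<4\le d$, because $-s<\si<0$. From $1/d'=1/p+1/2$ and $L^{m/2}\subset\dot H^{\si-1}$ we get
\begin{equation}\label{neg}
\begin{gathered}
 \|N^2(f,g)\|_{d'}\lec\|f\|_p\|g\|_{H^1},\qquad \|N^3(f,g,h)\|_{d'}\lec\|f\|_p\|g\|_4\|h\|_4,\\
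 \|B(f,g)\|_{\dot H^\si}\lec\|f\|_m\|g\|_m .
\end{gathered}
\end{equation}

By \eqref{est B}--\eqref{neg}, the multilinear maps $B:E^2\to E$, $B:X^2\to X$ and $N^k:X^k\to L^2Z$ are bounded. Together with Theorem \ref{linear}, this gives
\begin{equation}\label{Lip}
\begin{split}
 \|B(\fy)-B(\fy')\|_E&\lec\de\|\fy-\fy'\|_E,\\
 \|B(v)-B(v')\|_X+\|\Gamma N(v)-\Gamma N(v')\|_X&\lec\de\|v-v'\|_X
\end{split}
\end{equation}
on the balls of radius $2\de\le1$ in $E$ and $X$. The same holds on any time interval and with any initial time. We fix $\de$ small, and then $\varepsilon\ll\de$. The implicit constants below do not depend on $\de$ or $\varepsilon$.

\medskip\noindent\emph{Existence.}
Let $\|\fy\|_E<\varepsilon$. By \eqref{Str}, \eqref{Lip} and the contraction principle, the equation
\begin{equation}\label{fix}
 v=e^{-itH}\big(\fy+B(\fy)\big)-B(v)+\Gamma N(v)
\end{equation}
has a unique solution with $\|v\|_X\le\de$. Two such solutions satisfy
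\begin{equation}\label{dep}
 \|v-v'\|_X\lec\|\fy-\fy'\|_E ,
\end{equation}
and in particular $\|v\|_X\lec\|\fy\|_E$. At $t=0$ we have $v(0)+B(v(0))=\fy+B(\fy)$, so $v(0)=\fy$ by \eqref{Lip}. Thus \eqref{fix} is the Duhamel form of \eqref{eq z}. The two forms are equivalent, since each dyadic piece of \eqref{eq z} is an ordinary differential equation in $L^2$. By Lemma \ref{NF}, $u=Vv$ solves \eqref{eq u}.

\medskip\noindent\emph{Uniqueness.}
Suppose that $v'\in X(I)$ gives another solution of \eqref{eq u}, with $v'(t_0)=v(t_0)$. On a short interval $I'$ around $t_0$ in $I$ we have $\|v'\|_{X(I')}\le2\de$. By Lemma \ref{NF}, both $v$ and $v'$ satisfy \eqref{fix} there, with initial time $t_0$ and data $v(t_0)$. They therefore agree on $I'$, by \eqref{Lip}. So the set of times where $v=v'$ is open and closed in $I$.

\medskip\noindent\emph{Scattering.}
By \eqref{fix} and Theorem \ref{linear}, $e^{itH}z(t)$ converges in $E$ as $t\to\pm\infty$ to
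\begin{equation}
 v_\pm=\fy+R_\pm(\fy),\qquad R_\pm(\fy):=B(\fy)+\lim_{t\to\pm\infty}e^{itH}\Gamma N(v)(t).
\end{equation}
Since free solutions decay in $L^d$, we have $\|z(t)\|_d\to0$. By \eqref{Holder}, $\|v\|_d\le\|z\|_d+C\de\|v\|_d$, so $\|v(t)\|_d\to0$ too. Now \eqref{est B} shows that $B(v(t))\to0$ in $E_2$. If $\si<0$, then $\|v(t)\|_m\to0$ by interpolation between $L^2$ and $L^d$, and \eqref{neg} shows that $B(v(t))\to0$ in $\dot H^\si$ as well. Hence $z(t)-v(t)\to0$ in $E$, which proves \eqref{scat}.

\medskip\noindent\emph{Wave operators.}
We have $R_\pm(0)=0$. By \eqref{Lip} and \eqref{dep}, $R_\pm$ has Lipschitz constant $O(\de)\le1/2$ on the ball $\{\|\fy\|_E<\varepsilon\}$. Therefore $\fy\mapsto\fy+R_\pm(\fy)$ is bi-Lipschitz on that ball. Its image is open: if $y$ is close to the image of $\fy^0$, then $\fy\mapsto y-R_\pm(\fy)$ is a contraction of a small closed ball centered at $\fy^0$. This completes the proof of Theorem \ref{main}. \qed

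\end{document}
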